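\documentclass[a4paper,reqno]{amsart}
\usepackage{mathptmx}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newcommand{\cone}{\mathcal{S}}
\newcommand{\ambient}{\mathcal{A}}
\newcommand{\energy}{\mathcal{E}}
\newcommand{\SetN}{\mathbb{N}}
\newcommand{\SetR}{\mathbb{R}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\set}[2]{\left\{#1\colon#2\right\}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{counter}{Counterexample}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{Choquet's additivity assertion on arbitrary lattice cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  We determine the scope of Choquet's assertion that positively homogeneous supermodular functionals are super-additive. It holds on every lattice cone for functionals that are monotone or upper semicontinuous. It holds for all real-valued functionals on the positive cone of a Riesz space precisely when the space is hyper-Archimedean. This removes the restrictions on the domain in results of K\"onig and of Marinacci and Montrucchio. We also obtain a sandwich theorem, and a concavity theorem for translation invariant functionals.
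\end{abstract}
\maketitle

\section{Introduction}

A functional $\Gamma$ on a lattice is supermodular if $\Gamma(f\vee g)+\Gamma(f\wedge g)\geq\Gamma(f)+\Gamma(g)$, and submodular if the opposite inequality holds. In the last section of his memoir on capacities, Choquet \cite[Sect.~54]{choquet} asserted that a positively homogeneous functional on a lattice ordered cone is super-additive as soon as it is supermodular, and sub-additive as soon as it is submodular. His purpose was to explain the additivity properties of the integral that now carries his name. His proof covers smooth functions of finitely many variables.

Fifty years later, K\"onig \cite{konig} pointed out that the proper context and scope of this assertion were still open. He proved it in finite dimension, showed that it fails in general, and established it for monotone functionals under truncation hypotheses of the kind used in Daniell--Stone theory. Marinacci and Montrucchio \cite{marinacci} proved it on hyper-Archimedean Riesz spaces, of which spaces of simple functions are the typical example. They also treated translation invariant functionals, and reached further spaces by approximation (see also Wang and Yu \cite[Thm.~1]{wang}). Much more is known for Choquet integrals, which can be decomposed along level sets (Chambolle \textit{et al.}\ \cite{chambolle}, De Cooman \textit{et al.}\ \cite{cooman}, Lov\'asz \cite{lovasz}). But a general functional has no such decomposition, and approximation by simple functions is often unavailable: $C[0,1]$ contains only constant ones, and the Dirichlet integral on an interval is infinite on all the others.

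Here, we prove Choquet's assertion on \emph{every} lattice cone, for all functionals that are either monotone or semicontinuous. The cone need not contain the constants, or be closed under truncation or even addition, and infinite values are allowed. We also characterise the Riesz spaces on which the assertion holds with no regularity assumption. The main step is a way of obtaining sums from lattice operations: if we sort the functions $f$, $f/2$, $f/3$, \dots, $g$, $g/2$, $g/3$, \dots\ point-wise, then the $j$-th largest lies between $(f+g)/(j+1)$ and $(f+g)/j$. Sorting cannot decrease the total value of a supermodular functional, and the errors become negligible because the harmonic series diverges.

Section~\ref{sec:cones} collects the notions that we need, and Section~\ref{sec:sorting} contains the sorting argument. In Section~\ref{sec:homogeneous}, we prove the assertion for monotone functionals (Theorem~\ref{theo:monotone}) and for semicontinuous ones (Theorem~\ref{theo:usc}), and give two applications. Section~\ref{sec:irregular} deals with functionals that are neither (Theorem~\ref{theo:hyper}), and Section~\ref{sec:translation} with translation invariance (Theorem~\ref{theo:translation}). A few closing remarks make up Section~\ref{sec:conclusions}.

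\section{Functionals on lattice cones: a short introduction}
\label{sec:cones}

A \emph{Riesz space} $E$ is an ordered real linear space that is a lattice; its positive cone is denoted by $E_+$. A proper order ideal $P$ of $E$ is \emph{prime} if the quotient $E/P$ is totally ordered. The only fact we need from the general theory is that every non-zero element of $E$ lies outside some prime ideal (Luxemburg and Zaanen \cite[Sect.~33]{luxemburg}). Hence $E$ is a Riesz subspace of the product of the totally ordered spaces $E/P$.

Throughout, $\ambient$ stands either for the positive cone $E_+$ of a Riesz space, or for the set of all maps from a set $\Omega$ to $[0,+\infty]$. In both cases the elements of $\ambient$ are functions whose values at each point lie in a totally ordered set, and all operations are point-wise; for a Riesz space the points are the prime ideals. So we may verify identities and inequalities one point at a time.

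\begin{definition}
  A \emph{lattice cone} is a non-empty subset $\cone$ of $\ambient$ that contains $f\vee g$, $f\wedge g$ and $\lambda f$ whenever $f,g\in\cone$ and $\lambda>0$.
\end{definition}

A \emph{functional} is an extended real-valued map that assumes at most one of the values $-\infty$ and $+\infty$. A functional $\Gamma$ on $\cone$ is called
\begin{enumerate}[(F1)]
\item \emph{homogeneous} if $\Gamma(\lambda f)=\lambda\Gamma(f)$ for all $\lambda>0$;
\item \emph{monotone} if $f\leq g$ implies $\Gamma(f)\leq\Gamma(g)$;
\item \emph{supermodular} if $\Gamma(f\vee g)+\Gamma(f\wedge g)\geq\Gamma(f)+\Gamma(g)$;
\item \emph{super-additive} if $\Gamma(f+g)\geq\Gamma(f)+\Gamma(g)$ whenever $f+g\in\cone$;
\end{enumerate}
where $f$ and $g$ range over $\cone$. Reversing the last two inequalities defines \emph{submodular} and \emph{sub-additive} functionals, and replacing them by equalities defines \emph{modular} and \emph{additive} ones. Monotone supermodular functionals are also known as \emph{$2$-monotone}. A real-valued functional that is homogeneous and monotone is non-negative, since $f\leq2f$.

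A sequence $f_n$ in a Riesz space $E$ converges \emph{relatively uniformly} to $f$ if $\abs{f_n-f}\leq\epsilon_ne$ for some $e\in E_+$ and real numbers $\epsilon_n\to0$. We call a functional $\Gamma$ on $\cone\subseteq E_+$ \emph{upper semicontinuous} if $\limsup_n\Gamma(f_n)\leq\Gamma(f)$ whenever $f_n\in\cone$ converges relatively uniformly to $f\in\cone$, and \emph{lower semicontinuous} if $-\Gamma$ is upper semicontinuous. This is a weak requirement. It follows from upper semicontinuity with respect to any lattice norm and, on spaces of functions, with respect to point-wise or dominated almost sure convergence.

Finally, $\SetN:=\{1,2,\dots\}$ and $H_N:=\sum_{k=1}^N1/k$, with $H_0:=0$. Recall that $H_N\to+\infty$, whereas $0\leq H_{mN}-H_N\leq\log m$ for all $m,N\in\SetN$.

\section{Order statistics}
\label{sec:sorting}

\subsection{Sorting}

The \emph{order statistics} of a list $g_1$, \dots, $g_M$ in $\ambient$, or in a Riesz space, are
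\begin{equation*}
  g_{(j)}:=\bigvee_{\substack{J\subseteq\{1,\dots,M\}\\\abs{J}=j}}\ \bigwedge_{i\in J}g_i,
  \qquad j=1,\dots,M.
\end{equation*}
At each point, $g_{(j)}$ is the $j$-th largest entry of the list, counted with multiplicity. The following inequality is classical. For sets, it is the basis of the uncrossing proofs of the convexity of the Choquet integral; see for instance \cite{lovasz,ponce}.

\begin{lemma}\label{lem:sorting}
  Let\/ $\Gamma$ be a supermodular functional on a sublattice of $\ambient$ or of a Riesz space, and let $g_1$, \dots, $g_M$ belong to its domain. Then
  \begin{equation*}
    \sum_{i=1}^M\Gamma(g_i)\leq\sum_{j=1}^M\Gamma(g_{(j)}).
  \end{equation*}
  For submodular\/ $\Gamma$ the inequality is reversed.
\end{lemma}
\begin{proof}
  Replace the entries in positions $i$ and $i+1$ by their join and their meet, successively for $i=1,\dots,M-1$, and perform $M-1$ such passes. At each point this is bubble sort, so the final list is $g_{(1)}$, \dots, $g_{(M)}$. No replacement decreases the sum of the values of a supermodular functional, or increases that of a submodular one.
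\end{proof}

\subsection{Sums as limits of order statistics}
\label{sec:quotients}

Fix $f_1$, \dots, $f_m$ in a lattice cone $\cone$, and let $s:=f_1+\dots+f_m$, which need not belong to $\cone$. For $N\in\SetN$, denote by $q_1^N\geq\dots\geq q_{mN}^N$ the order statistics of the list of quotients
\begin{equation*}
  f_i/k,\qquad i=1,\dots,m,\quad k=1,\dots,N,
\end{equation*}
and let $u_j:=jq_j^j$ for $j\in\SetN$. All these elements belong to $\cone$.

At a single point, this list is the table used in the Jefferson--D'Hondt method for apportioning seats, and the next lemma is the familiar estimate for the divisor in that method (see Balinski and Young \cite{balinski}). What matters for us is that the estimate does not depend on the point.

\begin{lemma}\label{lem:quotients}
  With the above notation, the following statements hold.
  \begin{enumerate}[(i)]
  \item $jq_j^N\leq s$ for $1\leq j\leq mN$.
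  \item $jq_j^N=u_j$ for $1\leq j\leq N$, and $\frac{j}{j+m-1}s\leq u_j\leq s$.
  \item If $m=2$ and $N<j\leq2N$, then $jq_j^N=u_j\wedge\frac{j}{j-N}(f_1\wedge f_2)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We argue at a fixed point, and use that $f_i/k$ is non-increasing in $k$.

  (i). Let $a_i$ be the number of $k\leq N$ such that $f_i/k\geq q_j^N$. Then $\sum_ia_i\geq j$, and $f_i\geq a_iq_j^N$ whenever $a_i\geq1$. Adding these inequalities gives $s\geq jq_j^N$.

  (ii). A quotient $f_i/k$ with $k>j$ does not exceed any of the $j$ quotients $f_i/1$, \dots, $f_i/j$, so it does not exceed $q_j^j$. Appending such quotients leaves the $j$-th largest entry unchanged, whence $q_j^N=q_j^j$. Next, let $b_i$ be the number of $k\leq j$ such that $f_i/k>q_j^j$. Then $\sum_ib_i\leq j-1$. In particular $b_i+1\leq j$, and therefore $f_i\leq(b_i+1)q_j^j$. Adding gives $s\leq(j+m-1)q_j^j$. The upper bound is contained in (i).

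  (iii). Consider any value $t$, and let $c_i\in\{0,1,\dots,+\infty\}$ be the number of $k\in\SetN$ such that $f_i/k\geq t$. Then $q_j^N\geq t$ if and only if $\min\{c_1,N\}+\min\{c_2,N\}\geq j$. Since $j\leq2N$, this is equivalent to
  \begin{equation*}
    c_1+c_2\geq j,\qquad c_1\geq j-N,\qquad c_2\geq j-N.
  \end{equation*}
  The first condition says that $q_j^j\geq t$, and the other two that $(f_1\wedge f_2)/(j-N)\geq t$.
\end{proof}

If $\Gamma$ is homogeneous and supermodular on $\cone$, then Lemma~\ref{lem:sorting}, applied to the list of quotients, yields
\begin{equation}\label{eq:basic}
  H_N\sum_{i=1}^m\Gamma(f_i)
  \leq\sum_{j=1}^N\frac{\Gamma(u_j)}{j}+\sum_{j=N+1}^{mN}\frac{\Gamma(jq_j^N)}{j}
\end{equation}
for all $N\in\SetN$. If $\Gamma$ is homogeneous and submodular, the reverse inequality holds.

\section{Homogeneous functionals}
\label{sec:homogeneous}

\subsection{Monotone functionals, and the inner extension}

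K\"onig's theorem \cite{konig} concerns monotone functionals with values in $[0,+\infty]$, on cones of functions that are stable under truncation by constants. We first show that no hypothesis on truncations is needed, either for the cone or for the functional.

\begin{theorem}\label{theo:monotone}
  Let\/ $\Gamma\colon\cone\to[0,+\infty]$ be a homogeneous monotone functional on a lattice cone, and let $f_1$, \dots, $f_m$ and $h$ belong to $\cone$.
  \begin{enumerate}[(i)]
  \item If\/ $\Gamma$ is supermodular and $h\geq\sum_if_i$, then $\Gamma(h)\geq\sum_i\Gamma(f_i)$.
  \item If\/ $\Gamma$ is submodular and $h\leq\sum_if_i$, then $\Gamma(h)\leq\sum_i\Gamma(f_i)$.
  \end{enumerate}
  In particular, $\Gamma$ is super-additive in the first case and sub-additive in the second.
\end{theorem}
\begin{proof}
  (i). By Lemma~\ref{lem:quotients}(i), all arguments of $\Gamma$ on the right-hand side of Eq.~\eqref{eq:basic} are dominated by $h$. Hence $H_N\sum_i\Gamma(f_i)\leq H_{mN}\Gamma(h)$, and $H_{mN}/H_N\to1$.

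  (ii). Use the reverse of Eq.~\eqref{eq:basic}, and drop its last sum, which is non-negative. By Lemma~\ref{lem:quotients}(ii),
  \begin{equation*}
    H_N\sum_{i=1}^m\Gamma(f_i)
    \geq\sum_{j=1}^N\frac{\Gamma(h)}{j+m-1}
    =(H_{N+m-1}-H_{m-1})\Gamma(h).
  \end{equation*}
  Now divide by $H_N$ and let $N\to\infty$.
\end{proof}

Some cones, such as that of the non-negative convex functions, are lattices whose operations are not both point-wise. These can be handled by passing to the \emph{inner extension}
\begin{equation*}
  \Gamma_*(h):=\sup\set{\Gamma(f)}{f\text{ in the domain of }\Gamma,\ f\leq h},
  \qquad h\in\ambient,
\end{equation*}
where $\sup\emptyset:=0$. That inner extension preserves $2$-monotonicity is due to Choquet \cite{choquet} for set functions, and to De Cooman \textit{et al.}\ \cite{cooman} for functionals on lattices of bounded functions. We use their argument in the next proof.

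\begin{corollary}\label{cor:inner}
  Let $\mathcal{C}\subseteq\ambient$ be closed under multiplication by positive numbers, and let\/ $\Gamma\colon\mathcal{C}\to[0,+\infty]$ be homogeneous and monotone. Assume that for all $f,g\in\mathcal{C}$ there are $u,v\in\mathcal{C}$ with $u\leq f\vee g$, $v\leq f\wedge g$ and\/ $\Gamma(u)+\Gamma(v)\geq\Gamma(f)+\Gamma(g)$. Then $\Gamma_*$ is a super-additive extension of\/ $\Gamma$ to $\ambient$.
\end{corollary}
\begin{proof}
  The functional $\Gamma_*$ is homogeneous and monotone, and it extends $\Gamma$. Consider $h,h'\in\ambient$. If $f\leq h$ and $g\leq h'$ belong to $\mathcal{C}$, then the assumption gives $\Gamma_*(h\vee h')+\Gamma_*(h\wedge h')\geq\Gamma(f)+\Gamma(g)$, and taking suprema yields (F3) for $h$ and $h'$. If one of $h$, $h'$ dominates no element of $\mathcal{C}$, then (F3) follows from monotonicity. So Theorem~\ref{theo:monotone} applies to $\Gamma_*$.
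\end{proof}

\subsection{Semicontinuous functionals}

We now drop monotonicity. In the rest of this section, $\cone$ lies in the positive cone of a Riesz space. By Lemma~\ref{lem:quotients}(ii), the $u_j$ then converge relatively uniformly to $s$.

\begin{proposition}\label{prop:limsup}
  Let\/ $\Gamma\colon\cone\to[-\infty,+\infty)$ be homogeneous and supermodular, and let $f_1$, \dots, $f_m$ belong to $\cone$. If the values $\Gamma(jq_j^N)$, for $N\in\SetN$ and $N<j\leq mN$, are bounded above, then
  \begin{equation*}
    \limsup_{j\to\infty}\Gamma(u_j)\geq\sum_{i=1}^m\Gamma(f_i).
  \end{equation*}
\end{proposition}
\begin{proof}
  Let $C\geq0$ be an upper bound for these values, and let $b$ be any real number such that $\Gamma(u_j)\leq b$ for all $j$ greater than some $j_0$. For $N>j_0$, Eq.~\eqref{eq:basic} gives
  \begin{equation*}
    H_N\sum_{i=1}^m\Gamma(f_i)
    \leq\sum_{j=1}^{j_0}\frac{\max\{\Gamma(u_j),0\}}{j}+b(H_N-H_{j_0})+C\log m.
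  \end{equation*}
  Dividing by $H_N$ and letting $N\to\infty$, we find that $\sum_i\Gamma(f_i)\leq b$.
\end{proof}

For two summands, the boundedness assumption turns out to follow from semicontinuity.

\begin{theorem}\label{theo:usc}
  Let $\cone$ be a lattice cone in an arbitrary Riesz space. Every homogeneous, supermodular and upper semicontinuous functional\/ $\Gamma\colon\cone\to[-\infty,+\infty)$ is super-additive. Equivalently, every homogeneous, submodular and lower semicontinuous functional from $\cone$ to $(-\infty,+\infty]$ is sub-additive.
\end{theorem}
\begin{proof}
  Let $f_1$, $f_2$ and $s=f_1+f_2$ belong to $\cone$, and let $z:=f_1\wedge f_2$. We may assume that $\Gamma(f_1)$ and $\Gamma(f_2)$ are finite.

  There is some $\Lambda\geq2$ such that $\Gamma(f_i\vee w)\leq\Gamma(f_i)+1$ for $i=1,2$ and all $w\in\cone$ with $w\leq s/\Lambda$. Otherwise, for one of the $f_i$, we could find $w_n\leq s/n$ violating this inequality for all $n$. This contradicts upper semicontinuity, because $\abs{f_i\vee w_n-f_i}\leq s/n$. By supermodularity, $\Gamma(w)\leq\Gamma(w\wedge f_i)+1$ for all such $w$. We use this first for $w$ and $f_1$, and then for $w\wedge f_1$ and $f_2$, to get $\Gamma(w)\leq\Gamma(w\wedge z)+2$. By homogeneity,
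  \begin{equation}\label{eq:cut}
    \Gamma(w)\leq\Gamma(w\wedge\Lambda z)+2\Lambda
    \quad\text{for all $w\in\cone$ with $w\leq s$}.
  \end{equation}

  Next, we claim that
  \begin{equation*}
    C:=\sup\set{\Gamma(u_j\wedge\lambda z)}{j\in\SetN,\ 2\leq\lambda\leq\Lambda}<+\infty.
  \end{equation*}
  If not, there are $j_n$ and $\lambda_n$ such that $\Gamma(u_{j_n}\wedge\lambda_nz)\to+\infty$. After passing to a subsequence, $\lambda_n$ converges to some $\lambda\in[2,\Lambda]$, and $j_n$ is either equal to a constant $j$ or tends to infinity. Then $u_{j_n}\wedge\lambda_nz$ converges relatively uniformly, to $u_j\wedge\lambda z$ in the first case and to $s\wedge\lambda z$ in the second. Both limits belong to $\cone$, where $\Gamma<+\infty$, so this again contradicts upper semicontinuity.

  Now let $N<j\leq2N$ and $w:=jq_j^N\leq s$. Since $j/(j-N)\geq2$, Lemma~\ref{lem:quotients}(iii) shows that $w\wedge\Lambda z=u_j\wedge\lambda z$ for some $\lambda\in[2,\Lambda]$. So $\Gamma(jq_j^N)\leq C+2\Lambda$, by Eq.~\eqref{eq:cut}. Proposition~\ref{prop:limsup} and upper semicontinuity at $s$ then give
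  \begin{equation*}
    \Gamma(f_1)+\Gamma(f_2)\leq\limsup_{j\to\infty}\Gamma(u_j)\leq\Gamma(s).
  \end{equation*}
  The second statement follows by changing signs.
\end{proof}

\subsection{Application: a sandwich theorem}

Frank \cite{frank} and Kindler \cite{kindler} have shown that a supermodular set function can be separated from a larger submodular one by an additive set function. Here is a counterpart for functionals that need not be Choquet integrals. It requires no addition in $\cone$, and no regularity of the smaller functional.

\begin{theorem}\label{theo:sandwich}
  Let $\cone$ be a lattice cone in a Riesz space $E$. Let\/ $\Gamma\colon\cone\to[-\infty,+\infty)$ be homogeneous and supermodular, and let\/ $\Psi\colon\cone\to[0,+\infty)$ be homogeneous, monotone and submodular. If\/ $\Gamma\leq\Psi$, then there is a positive linear functional $L$ on the order ideal generated by $\cone$ such that\/ $\Gamma\leq L\leq\Psi$ on $\cone$.
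\end{theorem}
\begin{proof}
  In this proof, $(f_i)$ and $(g_k)$ denote finite, possibly empty, lists in $\cone$ with all $\Gamma(f_i)$ finite. Let us first show that
  \begin{equation}\label{eq:separation}
    \sum_if_i\leq\sum_kg_k\implies\sum_i\Gamma(f_i)\leq\sum_k\Psi(g_k).
  \end{equation}
  If the first list is empty, this holds because $\Psi\geq0$. If the second is empty, then all $f_i$ are zero, and so are all $\Gamma(f_i)$, by homogeneity. Otherwise, Theorem~\ref{theo:monotone}(ii) gives $\Gamma(w)\leq\Psi(w)\leq\sum_k\Psi(g_k)$ for every $w\in\cone$ with $w\leq\sum_if_i$. This applies to all $jq_j^N$ and $u_j$, so Proposition~\ref{prop:limsup} yields Eq.~\eqref{eq:separation}.

  The ideal generated by $\cone$ consists of those $x\in E$ for which $\abs{x}\leq g$ for some $g\in\cone$. On this ideal, define
  \begin{equation*}
    \Theta(x):=\inf\set{\sum_k\Psi(g_k)-\sum_i\Gamma(f_i)}{x+\sum_if_i\leq\sum_kg_k}.
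  \end{equation*}
  The set on the right is non-empty. By Eq.~\eqref{eq:separation}, $\Theta(0)=0$, and any two elements of the sets for $x$ and for $-x$ have a non-negative sum. Hence $\Theta$ is real-valued. It is sublinear, since lists can be scaled and concatenated. By the Hahn--Banach theorem, $\Theta$ dominates a linear functional $L$. For $x\leq0$ we have $L(x)\leq\Theta(x)\leq0$, so $L$ is positive. For $f\in\cone$ we have $L(f)\leq\Theta(f)\leq\Psi(f)$ and $-L(f)\leq\Theta(-f)\leq-\Gamma(f)$.
\end{proof}

Taking $\Gamma=\Psi$, we see that every real-valued homogeneous monotone modular functional on $\cone$ is the restriction of a positive linear functional.

\subsection{Application: submodular energies have hidden convexity}

The integral $\int\abs{\nabla f}^p$, for $p\geq1$ and $f\geq0$, is a convex function of $f^p$. This principle goes back to Benguria \textit{et al.}\ \cite{benguria} and D\'{\i}az and Sa\'a \cite{diaz}; see Brasco and Franzina \cite{brasco} for anisotropic and non-local integrals. Their proofs rest on inequalities for the integrand. Theorem~\ref{theo:usc} shows that neither an integral representation nor convexity of the energy itself is required.

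\begin{corollary}\label{cor:hidden}
  Let $p>0$, $1\leq r<\infty$, and let $\mu$ be any measure. Let $\energy\colon L^r(\mu)_+\to(-\infty,+\infty]$ be submodular and lower semicontinuous in norm, with $\energy(\lambda f)=\lambda^p\energy(f)$ for all $\lambda>0$. Then for all $f$ and $g$ in $L^r(\mu)_+$,
  \begin{equation*}
    \energy\bigl((f^p+g^p)^{1/p}\bigr)\leq\energy(f)+\energy(g).
  \end{equation*}
\end{corollary}
\begin{proof}
  The functional $h\mapsto\energy(h^{1/p})$ on the positive cone of the Riesz space $L^{r/p}(\mu)$ is homogeneous and submodular. If $h_n\to h$ relatively uniformly in that space, then $h_n^{1/p}\to h^{1/p}$ in $L^r(\mu)$, by dominated convergence. So the functional is lower semicontinuous, and Theorem~\ref{theo:usc} applies.
\end{proof}

\section{Functionals without regularity}
\label{sec:irregular}

We know from K\"onig's counterexample \cite{konig} that Choquet's assertion needs some additional hypothesis. The next two examples show that semicontinuity in Theorem~\ref{theo:usc} can be replaced neither by boundedness, nor by continuity at the sum alone.

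\begin{counter}\label{count:bounded}
  Let $\cone$ be the positive cone of $C[0,1]$, or of $L^r[0,1]$ with $1\leq r\leq\infty$. Denote by $A_f$ the union of the (countably many) sets $\{f=c\}$ of positive Lebesgue measure, and let $\Gamma(f):=\int_{A_f}f$. Then $\Gamma$ is homogeneous, and $0\leq\Gamma(f)\leq\int f$.

  If $f=h$ on a measurable set $B$, then $A_f\cap B$ is a countable union of sets $\{h=c\}\cap B$, each of which is null or contained in $A_h$. By symmetry, $A_f\cap B$ and $A_h\cap B$ differ by a null set. Using this for $B=\{f\geq g\}$ and for its complement, we see that $\Gamma$ is modular. But if $x$ denotes the identity function, then $\Gamma(1)=1$ and $\Gamma(x)=\Gamma(1+x)=\Gamma(1-x)=0$. So $\Gamma$ is neither super-additive nor sub-additive.
\end{counter}

\begin{counter}
  Let $\cone$ consist of the non-negative elements of $C[0,1]$ that are piecewise affine, with finitely many pieces. Let $\Gamma(f):=f'(0)$ if $f(0)=0$, and $\Gamma(f):=0$ otherwise. This functional is homogeneous. It is modular, because any two elements of $\cone$ are comparable near $0$. It vanishes on a uniform neighbourhood of $1+x$, and yet $\Gamma(1)+\Gamma(x)=1$.
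\end{counter}

On some spaces there are no such examples. A Riesz space is \emph{hyper-Archimedean} if all its quotients by order ideals are Archimedean, or equivalently, if all its prime ideals have codimension one \cite[Sect.~37]{luxemburg}; we only use the latter description. The implication (iii)$\Rightarrow$(i) below is due to K\"onig \cite{konig} in finite dimension, and to Marinacci and Montrucchio \cite{marinacci} in general. We derive it from Theorem~\ref{theo:monotone}, and add the converse.

\begin{theorem}\label{theo:hyper}
  For any Riesz space $E$, the following statements are equivalent.
  \begin{enumerate}[(i)]
  \item Every real-valued homogeneous supermodular functional on $E_+$ is super-additive.
  \item Every real-valued homogeneous modular functional on $E_+$ is additive.
  \item $E$ is hyper-Archimedean.
  \end{enumerate}
\end{theorem}
\begin{proof}
  (i)$\Rightarrow$(ii). Apply (i) to the functional and to its negative.

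  (ii)$\Rightarrow$(iii). Suppose that $P$ is a prime ideal of codimension at least two, with quotient map $\pi$. Choose $f$ and $g$ whose images under $\pi$ are linearly independent. Since $\pi(\abs{f})=\pm\pi(f)$, and similarly for $g$, we may assume that $f,g\in E_+$. Let $\Gamma(h):=\lambda$ if $\pi(h)=\lambda\pi(f+g)$ for some $\lambda>0$, and $\Gamma(h):=0$ otherwise. Then $\Gamma$ is homogeneous. It is modular, because $E/P$ is totally ordered, so that $\pi(h\vee h')$ and $\pi(h\wedge h')$ are $\pi(h)$ and $\pi(h')$ in some order. But $\Gamma(f)=\Gamma(g)=0$ and $\Gamma(f+g)=1$.

  (iii)$\Rightarrow$(i). All quotients by prime ideals are copies of $\SetR$, so $E$ is a Riesz space of real functions on some set. Let $f,g\in E_+$, with $s:=f+g\neq0$. We claim that $f/s$ takes only finitely many values on $\{s>0\}$. If not, choose points $\omega_n$ where these values are pairwise different, and a free ultrafilter $\mathcal{U}$ on $\SetN$. The order ideal
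  \begin{equation*}
    P:=\set{h\in E}{\set{n\in\SetN}{h(\omega_n)=0}\in\mathcal{U}}
  \end{equation*}
  does not contain $s$, and it contains $h^+$ or $h^-$ for every $h\in E$. So it is prime. A non-trivial linear combination of $f$ and $g$ vanishes in at most one $\omega_n$, so $P$ has codimension at least two, a contradiction.

  Let $r_1$, \dots, $r_n$ be the values of $f/s$. For sufficiently large $M$, the element $e_i:=(s-M\abs{f-r_is})^+$ of $E$ is equal to $s$ where $f=r_is$, and vanishes elsewhere. The $e_i$ are disjoint, so their non-negative linear combinations form a copy of $\SetR^n_+$, which contains $f=\sum_ir_ie_i$ and $g=\sum_i(1-r_i)e_i$.

  Let $\Gamma$ be as in (i), and note that $\Gamma(0)=0$. For $x=\sum_kx_ke_k$ in this copy and $t>0$, supermodularity applied to $x$ and $(x_i+t)e_i$ gives
  \begin{equation*}
    \Gamma(x+te_i)+x_i\Gamma(e_i)\geq\Gamma(x)+(x_i+t)\Gamma(e_i).
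  \end{equation*}
  Hence the homogeneous supermodular functional $x\mapsto\Gamma(x)-\sum_kx_k\Gamma(e_k)$ is monotone. It is super-additive by Theorem~\ref{theo:monotone}, and therefore $\Gamma(f+g)\geq\Gamma(f)+\Gamma(g)$.
\end{proof}

\section{Translation invariant functionals}
\label{sec:translation}

Marinacci and Montrucchio \cite{marinacci} have studied a companion of Choquet's assertion, in which translation invariance takes the place of homogeneity and the conclusion is concavity. Their results, and the one that Wang and Yu \cite[Thm.~1]{wang} derive from them for risk measures on $L^\infty$, again go through hyper-Archimedean subspaces. In finite dimension, the implication is familiar from the theory of L-convex functions (Murota and Shioura \cite{murota}). We obtain it in general by sorting arithmetic progressions instead of harmonic ones.

Let $E$ be a Riesz space with a lattice norm, and let $e\in E_+$ be a \emph{quasi-interior point}, meaning that $\norm{(f-ne)^+}\to0$ for all $f\in E_+$. The constant function $1$ is such a point in any linear lattice of bounded functions that contains it, with the supremum norm. It is also one in $L^r(\mu)$, for finite $\mu$ and $1\leq r\leq\infty$. We call a functional $\Gamma$ on $E$ \emph{translation invariant} if there is a real $c$ such that $\Gamma(f+te)=\Gamma(f)+ct$ for all $f\in E$ and $t\in\SetR$.

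\begin{theorem}\label{theo:translation}
  Let $E$ be a normed Riesz space with a quasi-interior point $e$. Every translation invariant supermodular functional\/ $\Gamma\colon E\to[-\infty,+\infty)$ that is upper semicontinuous in norm, is concave.
\end{theorem}
\begin{proof}
  Consider $f$ and $g$ where $\Gamma$ is finite, and let $a:=(f+g)/2$ and $d:=\abs{f-g}/2$. Fix $n\in\SetN$ and let $\delta:=e/n$. Denote by $r_1^N\geq\dots\geq r_{2N}^N$ the order statistics of the list
  \begin{equation}\label{eq:list}
    f-k\delta,\quad g-k\delta,\qquad k=0,\dots,N-1.
  \end{equation}
  As in the proof of Lemma~\ref{lem:quotients}(ii), $r_j^N$ does not depend on $N$ as long as $j\leq N$, and we then denote it by $r_j$.

  Let us estimate $r_j$ at a fixed point. Suppose that $\alpha$ terms of the first progression, and $\beta$ terms of the second, are strictly greater than $r_j$. Then $\alpha+\beta\leq j-1<N$, so $f-\alpha\delta\leq r_j$ and $g-\beta\delta\leq r_j$, whence $r_j\geq a-(j-1)\delta/2$. Next, suppose that $\alpha'$ and $\beta'$ terms are at least $r_j$, so $\alpha'+\beta'\geq j$. If both numbers are positive, then $r_j\leq f-(\alpha'-1)\delta$ and $r_j\leq g-(\beta'-1)\delta$, whence $r_j\leq a-(j-2)\delta/2$. If one of them is zero, then $r_j\leq a+d-(j-1)\delta$. In all cases, $v_j:=r_j+(2j-3)\delta/4$ satisfies
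  \begin{equation}\label{eq:midpoint}
    \abs{v_j-a}\leq\frac{\delta}{4}+\Bigl(d-\frac{j\delta}{2}\Bigr)^+.
  \end{equation}

  Carry out the same construction for $-f$ and $-g$, and call the resulting elements $-w_j$. Then $w_j$ satisfies Eq.~\eqref{eq:midpoint} as well. The list for $-f$ and $-g$ is the image of the list~\eqref{eq:list} under the order reversing map $h\mapsto-h-(N-1)\delta$. Hence, for $1\leq j\leq N$,
  \begin{equation*}
    r_j^N=v_j-\frac{2j-3}{4}\delta
    \quad\text{and}\quad
    r_{2N+1-j}^N=w_j+\frac{2j-3}{4}\delta-(N-1)\delta.
  \end{equation*}
  Now apply Lemma~\ref{lem:sorting} to the list~\eqref{eq:list}. The translations contribute $-N(N-1)c/n$ to each side, and what remains is
  \begin{equation*}
    N\bigl[\Gamma(f)+\Gamma(g)\bigr]\leq\sum_{j=1}^N\bigl[\Gamma(v_j)+\Gamma(w_j)\bigr].
  \end{equation*}
  This holds for all $N$, and the terms on the right are smaller than $+\infty$ and do not depend on $N$. So there are $j\geq2n^2$ and $h_n\in\{v_j,w_j\}$ such that
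  \begin{equation*}
    \Gamma(h_n)\geq\frac{\Gamma(f)+\Gamma(g)}{2}-\frac1n.
  \end{equation*}
  By Eq.~\eqref{eq:midpoint}, $\abs{h_n-a}\leq e/(4n)+(d-ne)^+$, so $h_n\to a$ in norm as $n\to\infty$. Upper semicontinuity gives $\Gamma(a)\geq[\Gamma(f)+\Gamma(g)]/2$. The inequality for dyadic weights follows by iteration, and for all weights by using upper semicontinuity once more.
\end{proof}

A real-valued functional on bounded functions that is monotone and translation invariant is continuous in the supremum norm. This leads to the following extension of Wang and Yu's result.

\begin{corollary}
  On any linear lattice of bounded functions that contains the constants, every real-valued, monotone, translation invariant and submodular functional is convex.
\end{corollary}

\section{Conclusions}
\label{sec:conclusions}

Theorems~\ref{theo:monotone} and~\ref{theo:usc} show that Choquet's assertion does not depend on level sets, on truncations, or on a supply of simple functions. Whatever the lattice cone, it can fail only for functionals that are neither monotone nor semicontinuous. Theorem~\ref{theo:hyper} shows that on the positive cone of a Riesz space such a failure occurs exactly when the space is not hyper-Archimedean, and Counterexample~\ref{count:bounded} gives an explicit one on the most common function spaces.

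The restriction to cones of positive elements is essential for homogeneous functionals: the map $x\mapsto x^+$ on $\SetR$ is homogeneous, monotone, continuous and modular, but not super-additive. For translation invariant functionals, Theorem~\ref{theo:translation} needs no such restriction.

\end{document}
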